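\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp isoperimetric inequality for the Coulomb energy in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Coulomb liquid drop in $\R^n$, $n\ge4$, in the relaxed form in which the charge need not fill the drop. In every such dimension we find the least energy per unit mass, identify the minimizers up to the optimal mass as balls or spherical shells, and prove that there are no minimizers of large mass. For the unrelaxed problem this gives an explicit range of masses in which the ball is the unique minimizer, and it determines the least energy per unit mass within four percent, uniformly in $n$. The proof follows the perimeter and the capacity of the drop along the Hele-Shaw flow.
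\end{abstract}

\maketitle

\section{Introduction}

The liquid drop problem in $\R^n$ reads
\begin{equation}\label{gamow}
\min\big(P(F)+\NL(F):\ |F|=m\big),\qquad \NL(F):=\int_F\int_F\frac{dx\,dy}{|x-y|^{n-2}},
\end{equation}
where $P$ is the perimeter. For $n=3$ it is Gamow's model of the nucleus \cite{Ga}. One would like to know up to which mass the ball is a minimizer, which shape has the least energy per unit mass, and whether minimizers cease to exist when the mass is large. These questions were recently answered for $n=3$ by Chodosh and Gianocca \cite{CG} and for $n=4$ by Gao and Zhang \cite{GZ}.

We answer the three questions in all dimensions $n\geq4$ for the relaxed problem
\begin{equation}\label{relaxed}
e(m):=\inf\big(P(K)+\NL(F):\ F\subset K,\ |F|=m,\ |K|<\infty\big).
\end{equation}
Here the drop $K$ may contain neutral liquid besides the charged part $F$. In particular, the walls of cavities in $F$ cost no energy. The choice $K=F$ gives back \eqref{gamow}, so every lower bound for \eqref{relaxed} applies to \eqref{gamow}.

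A \emph{shell of ratio} $\rho\in[0,1)$ is a translate of a pair $(K,F)=(B_R,B_R\setminus B_{\rho R})$. Its mass is $|F|$, and for $\rho=0$ it is a fully charged ball. Let $\rho_n$ be the unique root in $[0,1)$ of
\begin{equation}\label{poly}
\pi(\rho):=(n+2)\rho^2-2(n+2)\rho^n+2(n-1)\rho^{n+2}-(n-4).
\end{equation}
We have $\rho_4=0$, and $\rho_n>0$ for $n\ge5$. Denote by $M_n$ the mass of the shell of ratio $\rho_n$ for which $P(K)=2\NL(F)$, and by $e_nM_n$ its energy. Finally, set
\[
\omega:=|B_1|,\qquad m_n:=\omega\Big(\frac{n-1}{(n-2)\,\omega}\Big)^{n/3}.
\]

\begin{theorem}\label{main}
Let $n\ge4$.
\begin{enumerate}
\item[(i)] Among all pairs $F\subset K$ of sets of finite positive measure, the ratio
\[
P(K)^2\,\NL(F)/|F|^3
\]
is minimized by the shells of ratio $\rho_n$, and only by them. In particular $e(m)\ge e_nm$.
\item[(ii)] For $m\le M_n$ the problem \eqref{relaxed} has a unique minimizer up to translation, and it is a shell. The fully charged ball is a minimizer if and only if $m\le m_n$.
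\item[(iii)] As $m\to\infty$ we have $e(m)=e_nm+O(1/m)$, and for all sufficiently large $m$ the problem \eqref{relaxed} has no minimizer.
\end{enumerate}
\end{theorem}

For the original problem we obtain the following.

\begin{corollary}\label{cor}
Let $n\ge4$. For $m\le m_n$ the ball is the unique minimizer of \eqref{gamow} up to translation, and every set with $|E|=|B_1|$ satisfies
\begin{equation}\label{deficit}
\NL(B_1)-\NL(E)\le\frac{n-2}{n-1}\,\omega\,\big(P(E)-P(B_1)\big).
\end{equation}
Moreover, if $\bar e_n$ is the least energy per unit mass among balls, then
\[
0.96\,\bar e_n<e_n\le\inf_F\frac{P(F)+\NL(F)}{|F|}\le\bar e_n .
\]
\end{corollary}

Numerically $e_5\approx0.9995\,\bar e_5$. The constant in \eqref{deficit} has the right order as $n\to\infty$: testing with a dilate of $B_1\setminus B_{1/2}$ shows that it cannot be smaller than $(\frac14-o(1))\,\omega$.

Julin \cite{Ju} proved in all dimensions that the ball solves \eqref{gamow} for small masses. He derived \eqref{deficit} from the quantitative isoperimetric inequality of \cite{FJ}, with a constant that is not explicit. Other proofs, for general Riesz kernels, are in \cite{KM,BC,FFMMM}. Non-existence for large masses is known when the exponent of the kernel is at most two \cite{KM,LO,FKN,FN}, and for all exponents when $n=3$ \cite{DL}. The cutting argument used for exponents up to two does not exclude long thin drops when the kernel decays faster, see \cite{MPR}. For the Coulomb kernel it therefore stops at $n=4$. Our proof of (iii) relies instead on the rigidity in (i).

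The closest earlier works are \cite{CG} and \cite{GZ}. The idea of varying a drop by its equilibrium measure, and of estimating the resulting curvature term by a capacitary inequality, is due to Chodosh and Gianocca. Gao and Zhang used it, with the inequality of Agostiniani and Mazzieri \cite{AM}, to prove (i) for $n=4$ and $K=F$. Both papers apply the variation once, at a minimizer, and for $n\ge5$ this does not give a sharp bound. We repeat the variation continuously, starting from an arbitrary set. The result is the classical contraction of a bubble in a Hele-Shaw cell \cite{DF,EE}. Along it the perimeter and the capacity satisfy a closed system of differential inequalities which is convex in logarithmic variables, and this allows an exact comparison with shells.

We do not solve \eqref{gamow} itself for $n\ge5$. The argument never uses the perimeter of cavities, and it gives neither the exact threshold nor non-existence for that problem. Also, the mass in (iii) is not explicit, and we do not describe \eqref{relaxed} between $M_n$ and that mass.

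\section{Proofs}

Throughout we write
\[
a=\frac{n-1}{n},\qquad b=\frac{n-2}{n},\qquad \beta=\frac1{n-2},\qquad \kappa=n(n-2),
\]
so that $2a=1+b$ and $a/b=1+\beta$. For a density $f$, a measure, or a set identified with its characteristic function, let
\[
v_f(x)=\frac1\omega\int\frac{f(y)\,dy}{|x-y|^{n-2}},\qquad V(f)=\frac1\omega\int f,\qquad D(f)=\frac1{2\omega}\int fv_f .
\]
Then $-\Delta v_f=\kappa f$. With $p(K)=P(K)/(n\omega)$ the energy is $n\omega\,p(K)+2\omega^2D(F)$.

We compare a pair $(K,F)$ with $N$ equal shells at infinite distance, where $N$ is a real number. Given $V>0$ and $p\ge V^a$, there are unique $N,r_0,R$ with
\[
V=N(R^n-r_0^n),\qquad p=NR^{n-1},
\]
such that either $N=1$ and $0\le r_0\le\rho_nR$, or $N>1$ and $r_0=\rho_nR$. For $\sigma\in[0,V]$ define
\begin{equation}\label{radial}
r=\Big(r_0^n+\frac\sigma N\Big)^{1/n},\qquad \psi=r^2-r_0^nr^{2-n},\qquad \zeta=\frac{n-2}2r^2+r_0^nr^{2-n}-\frac n2r_0^2 ,
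\end{equation}
and put
\[
\Psi(p,V):=\int_0^V\psi\,d\sigma,\qquad \Xi(\sigma):=\int_0^\sigma(\psi-\zeta).
\]
Building a shell from the inside, one sees that $\Psi(p,V)=N\,D(B_R\setminus B_{r_0})$. Our main tool is the next inequality.

\begin{theorem}\label{key}
Let $n\ge4$, let $K$ have finite measure and finite perimeter, and let $F\subset K$ have positive measure. Then
\[
D(F)\ge\Psi\big(p(K),V(F)\big).
\]
\end{theorem}

We first collect the properties of the functions \eqref{radial}. Both $\psi$ and $\zeta$ vanish at $\sigma=0$ and are positive afterwards, and differentiation in $\sigma$ gives
\begin{equation}\label{zeta}
\zeta'=\frac{b\psi}{Nr^n},\qquad (Nr^n\zeta)'=\zeta+b\psi .
\end{equation}

\begin{lemma}\label{elementary}
The polynomial $\pi$ has exactly one root $\rho_n$ in $[0,1)$. If $\sigma>0$, then $\Xi(\sigma)$ has the sign of $r_0/r-\rho_n$, and $\psi\le\zeta$ wherever $\Xi\le0$. The function $\Psi(\cdot,V)$ is $C^1$, decreasing and strictly convex, with
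\begin{equation}\label{slope}
\partial_p\Psi=-R\,\zeta(V)/a .
\end{equation}
Among shells, $p^2D/V^3$ is minimal exactly for the ratio $\rho_n$.
\end{lemma}

\begin{proof}
Integration gives $\Xi=\frac{nN}{2(n+2)}r^{n+2}\pi(r_0/r)$. If $r_0>0$, the function
\[
\psi-\zeta=\frac n2r_0^2-\frac{n-4}2r^2-2r_0^nr^{2-n}
\]
is concave in $r$, and it vanishes at $r_0$ with positive derivative. For $n\ge5$ it tends to $-\infty$. Hence $\Xi$ is positive up to a single zero, beyond which both $\Xi$ and $\psi-\zeta$ are negative. For $n=4$ we have $\pi=6\rho^2(1-\rho^2)^2$. If $r_0=0$, then $\psi-\zeta=-\frac{n-4}2r^2$. This proves the first two statements.

Consider now single shells of any ratio, with $V$ fixed and $\theta=r_0^n$ as a parameter. Then $p=(V+\theta)^a$ and $D=\int_0^V\sigma(\sigma+\theta)^{-b}d\sigma$. By \eqref{zeta},
\[
\partial_\theta p=\frac aR,\qquad\partial_\theta D=-\zeta(V),\qquad \partial_\theta(p^2D)=\frac pR\big(2aD-R^n\zeta(V)\big)=\frac pR\,\Xi(V).
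\]
This gives the last statement, and \eqref{slope} for $N=1$. For $N>1$ the product $p^2\Psi$ is independent of $p$, while $\Xi(V)=0$ and \eqref{zeta} give $2a\Psi=NR^n\zeta(V)$. So \eqref{slope} holds again.

Strict convexity is clear for $N>1$. For $N=1$ and $\rho=r_0/R$ we have
\[
R\,\zeta(V)=nV^{3/n}(1-\rho^n)^{-3/n}\int_\rho^1t(1-t^{n-2})\,dt .
\]
The integral is at most $\frac12(1-\rho^2)(1-\rho^{n-2})$, and $1-\rho^n\ge\frac n2\rho^{n-2}(1-\rho^2)$. The logarithmic derivative in $\rho$ is therefore at most $(\frac6n-2)\frac{\rho}{1-\rho^2}$, which is negative for $\rho>0$.
\end{proof}

Theorem \ref{key} already gives everything except uniqueness and non-existence.

\begin{proof}[\textbf{Proof of Theorem \ref{main}, first part}]
By Lemma \ref{elementary}, $p^2\Psi/V^3$ is never smaller than its value for the shell of ratio $\rho_n$. This gives the inequality in (i), and $e(m)\ge e_nm$ follows by the inequality of arithmetic and geometric means.

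Let $V=m/\omega$ and $h(p)=n\omega p+2\omega^2\Psi(p,V)$. Every admissible pair satisfies
\begin{equation}\label{split}
P(K)+\NL(F)=h(p(K))+2\omega^2\big(D(F)-\Psi(p(K),V)\big)\ge\min h .
\end{equation}
The strictly convex function $h$ has a unique minimum point in $[V^a,\infty)$. At the value of $p$ belonging to the single shell of ratio $\rho_n$ we have $ph'(p)=P-2\NL$, which is non-negative exactly when $m\le M_n$. For these masses the minimum point has $N=1$, and the corresponding shell solves \eqref{relaxed}. It is the full ball exactly when $h'(V^a)\ge0$. By \eqref{slope} this means $\omega R^3\le\frac{n-1}{n-2}$, that is, $m\le m_n$. In particular $m_n\le M_n$.

For $n\geq5$ and $m>m_n$ a shell of small positive ratio has less energy than the ball, since $h'(V^a)<0$. The formulas for $\partial_\theta p$ and $\partial_\theta D$ above show that the same holds for $n=4$.

For $m\ge M_n$ the minimum of $h$ occurs at $N=m/M_n$ and equals $e_nm$. On the other hand, take $k=\lfloor m/M_n\rfloor$ distant shells of ratio $\rho_n$ and mass $m/k=M_n(1+O(1/k))$. Their energy per unit mass is $e_n+O(1/k^2)$. Hence $e(m)=e_nm+O(1/m)$.
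\end{proof}

We turn to the flow. Let $K$ be a bounded open set with smooth boundary and connected exterior, and fix $0<V<V(K)$. For $t\ge0$ let $f_t$ be the minimizer of the strictly convex functional $D(f)-tV(f)$ among densities $0\le f\le\chi_K$. Write $v_t=v_{f_t}$, $z_t=t-v_t$ and $V_t=V(f_t)$.

By minimality, $f_t=1$ a.e.\ on $K\cap\{v_t<t\}$ and $f_t=0$ a.e.\ on $\{v_t>t\}$. The latter set is then empty by the maximum principle, and $\Delta v_t=0$ a.e.\ on $\{v_t=t\}$. Thus $z_t\in C^1$ solves the obstacle problem
\[
z_t\ge0,\qquad\Delta z_t=\kappa\chi_{K\cap\{z_t>0\}},\qquad z_t(x)\to t\ \text{ as }|x|\to\infty .
\]
Put $K_0=\overline K$ and $K_t=\{z_t=0\}$ for $t>0$. For $t>0$ the strong maximum principle and the Hopf lemma show that $K_t$ is a compact subset of $K$. Its complement is connected, because $z_t$ is subharmonic. By comparison, $0\le z_s-z_t\le s-t$ for $s>t$, so the sets $K_t$ decrease. The usual non-degeneracy estimate, obtained by comparing $z_s$ with $\frac\kappa{2n}|x-y|^2$, gives
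\begin{equation}\label{nondeg}
B_\ell(y)\subset K_t,\quad \kappa\ell^2>2n(s-t)\quad\Longrightarrow\quad y\in K_s .
\end{equation}

Let $\mu_t$ be the equilibrium measure of $K_t$, normalized so that $u_t:=v_{\mu_t}$ equals one quasi-everywhere on $K_t$. For the potential theory used here we refer to \cite{La}. Set
\[
c(t)=V(\mu_t),\qquad p(t)=p(K_t).
\]
The function $(v_s-v_t)/(s-t)$ is the potential of a measure on $K_t$, is at most one, and equals one on $K_s$. It therefore lies between $u_s$ and $u_t$. It follows that
\begin{equation}\label{flow}
v_t=\int_0^tu_s\,ds,\qquad f_t=\int_0^t\mu_s\,ds,\qquad V_t=\int_0^tc(s)\,ds .
\end{equation}
Choose $T$ with $V_T=V$. Then $|K_T|>0$. The minimum of $D(f)-tV(f)$ has derivative $-V_t$ in $t$, and so every $F\subset K$ with $V(F)=V$ satisfies
\begin{equation}\label{energy}
D(F)\ge D(f_T)=\int_0^T(V-V_t)\,dt .
\end{equation}

We use the following facts about the obstacle problem \cite{Ca,KN}. For $t>0$ the free boundary $\partial K_t$ has finite $\Ha^{n-1}$-measure. At each of its points either $K_t$ has density zero, or the point is regular. Near a regular point $K_t$ is one side of an analytic hypersurface, and $z_t$ is analytic up to it from the other side. Denote the set of regular points by $\Gamma_t$, and let $\Gamma_0=\partial K$. Then $P(K_t)=\Ha^{n-1}(\Gamma_t)$, and on $\Gamma_t$ we have $d\mu_t=\kappa^{-1}|\nabla u_t|\,d\Ha^{n-1}$, the gradient being taken from outside.

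\begin{lemma}\label{regular}
For almost every $t$ the measure $\mu_t$ is concentrated on $\Gamma_t$. For every $t>0$ and $x\in\Gamma_t$,
\begin{equation}\label{blow}
\liminf_{h\downarrow0}\frac{z_{t+h}(x)}{h^2}\ge\frac{|\nabla u_t(x)|^2}{2\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in K_0$ let $\tau(x)=\max\{t:x\in K_t\}$. Let $Z$ be the set of points $x$ at which $K_{\tau(x)}$ has density zero. It contains $\partial K_t\setminus\Gamma_t$ for every $t>0$, so by \eqref{flow} the first claim follows if $|Z|=0$.

Let $Z_k$ consist of those $x\in Z$ with $|K_{\tau(x)}\cap B_{2\ell}(x)|\le\frac12|B_\ell|$ for all $\ell<1/k$. If $B$ is a ball of radius $\ell<1/k$, then $|K_{\tau(x)}\cap B|\le\frac12|B|$ for every $x\in Z_k\cap B$. These sets are nested and cover $Z_k\cap B$, whence $|Z_k\cap B|\le\frac12|B|$. By the Lebesgue density theorem $|Z_k|=0$ for each $k$, and so $|Z|=0$.

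To prove \eqref{blow}, take $x=0$ with outer normal in the direction of the last coordinate, and put $\gamma=|\nabla u_t(0)|$. The functions $\Phi_h(y)=h^{-2}(z_{t+h}-z_t)(hy)$ satisfy
\[
0\le\Delta\Phi_h\le\kappa\chi_{K_t/h},\qquad\Phi_h(y)\ge h^{-1}\big(1-u_t(hy)\big)\geq 0 .
\]
Suppose that $\Phi_h(0)$ is bounded along a sequence. By the Harnack inequality a subsequence converges locally uniformly to a function $\Phi$ with $\Phi\ge\gamma y_n^+$ and $\Delta\Phi\le\kappa\chi_{\{y_n<0\}}$. The function $\Phi-\gamma y_n-\frac\kappa2(y_n^-)^2$ is superharmonic and non-negative in the half-space $\{y_n>-\gamma/\kappa\}$, and it is at least $\gamma^2/(2\kappa)$ on the boundary. It dominates the Poisson integral of its boundary values. Hence $\Phi(0)\ge\gamma^2/(2\kappa)$.
\end{proof}

For a positive function $u$, at points where $\nabla u\ne0$, define
\[
S(u)=\Big(D^2u+\beta\frac{|\nabla u|^2}{u}I\Big)\Big(I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big),
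\]
and let
\[
\Rem(t)=\frac1{n\omega\kappa}\int_{\{\nabla u_t\ne0\}\setminus K_t}u_t^{1-\beta}\,\frac{|S(u_t)|^2}{|\nabla u_t|}\,dx .
\]
For a smooth flow the next lemma would follow from Hadamard's formulas and the inequalities of \cite{AM}. Since the flow may develop singularities, we prove it directly.

\begin{lemma}\label{odes}
The functions $c$ and $p$ are non-increasing on $[0,T]$, and for almost every $t$
\begin{equation}\label{system}
-c'\ge b\,\frac{c^3}{p^2},\qquad -p'\ge a\max\Big\{\frac{c^2}{p},\,c^{1-\beta}\Big\}+\Rem .
\end{equation}
\end{lemma}

\begin{proof}
Write $q=|\nabla u_t|$. By Lemma \ref{regular}, for almost every $t$,
\begin{equation}\label{flux}
\int_{\Gamma_t}q\,d\Ha^{n-1}=\kappa\omega\,c(t).
\end{equation}

\smallskip
\textbf{The capacity.} Monotonicity is clear. For $s>t$ we have $\int u_s\,d\mu_t=\int u_t\,d\mu_s=\omega c(s)$, and so by \eqref{flow}
\[
\omega\int_t^{t+h}\big(c(t)-c(s)\big)\,ds=\int z_{t+h}\,d\mu_t .
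\]
Divide by $h^2$ and use \eqref{blow} and Fatou's lemma. This gives $-c'\ge\omega^{-1}\kappa^{-2}\int_{\Gamma_t}q^3$. The first inequality in \eqref{system} follows from \eqref{flux} and H\"older's inequality.

\smallskip
\textbf{The perimeter over a finite step.} Fix $0\le t<s\le T$ and set
\[
h=s-t,\qquad L=K_t\setminus K_s,\qquad U=\frac{v_s-v_t}h,\qquad Q=|\nabla U|,\qquad Q_\delta=\sqrt{Q^2+\delta^2}.
\]
Then $0<U\le1$ and $-\Delta U=\frac\kappa h\chi_L$. Moreover $U=1-z_s/h$ on $K_t$, and $\nabla U=0$ on $K_s$. For smooth functions we have Bochner's formula
\[
\Delta Q_\delta=\mathcal B_\delta+\frac{\nabla U\cdot\nabla\Delta U}{Q_\delta},\qquad \mathcal B_\delta:=\frac{|D^2U|^2}{Q_\delta}-\frac{|D^2U\,\nabla U|^2}{Q_\delta^3}\ge\frac{\delta^2|D^2U|^2}{Q_\delta^3}.
\]
Apply it to a mollification of $U$, multiply by $W=1$ or by $W=U^{1-\beta}$, and integrate over $\R^n$. There is no contribution from infinity, since $Q=O(|x|^{1-n})$ and $D^2U=O(|x|^{-n})$. The field $\nabla U/Q_\delta$ is continuous, has length at most one and vanishes on $K_s$. Removing the mollification we therefore obtain
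\begin{equation}\label{bochner}
\int W\mathcal B_\delta\,dx-\int(Q_\delta-\delta)\Delta W\,dx\le\frac\kappa h\int_{\Gamma_t}W\,d\Ha^{n-1}.
\end{equation}

The set $\Gamma_s$ lies in the interior of $K_t$. Indeed, at a point of $\Gamma_s\cap\partial K_t$ the set $K_t$ cannot have density zero, so the point belongs to $\Gamma_t$. There $U=1$ and $\nabla U=0$, which contradicts the Hopf lemma. Hence, at a small distance $d$ outside a compact part of $\Gamma_s$, we have $Q=\frac\kappa hd+O(d^2)$, $|D^2U|=\frac\kappa h+O(d)$ and $W=1+O(d^2)$. Since
\[
\int_0^\infty\frac{\delta^2k^2}{(k^2y^2+\delta^2)^{3/2}}\,dy=k\qquad\text{for }k>0,
\]
an arbitrarily thin collar of this part contributes at least $\kappa/h$ times its area to $\int W\mathcal B_\delta$ as $\delta\to0$.

First take $W=1$. Outside $K_t$ we have $\mathcal B_\delta=\Delta Q_\delta$. Thus for every $w\in C_c^\infty(\R^n\setminus K_t)$ with $0\le w\le1$,
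\begin{equation}\label{mass}
\frac\kappa h\big(P(K_t)-P(K_s)\big)\ge\int Q\,\Delta w\,dx .
\end{equation}
The choice $w=0$ shows that $p$ is non-increasing.

Next take $W=U^{1-\beta}$. With Fatou's lemma outside the collars, \eqref{bochner} gives
\[
\int_{\{Q>0\}}\big(W\mathcal B_0-Q\,\Delta W\big)dx\le\frac\kappa h\Big(\int_{\Gamma_t}W\,d\Ha^{n-1}-P(K_s)\Big).
\]
Denote by $U_{ee}$ the second derivative of $U$ in the direction of $\nabla U$. Almost everywhere on $\{Q>0\}$,
\begin{align*}
W\mathcal B_0&=W\frac{|S(U)|^2}{Q}-2\beta U^{-\beta}Q(\Delta U-U_{ee})-\beta(1+\beta)U^{-1-\beta}Q^3,\\
-Q\,\Delta W&=-(1-\beta)U^{-\beta}Q\,\Delta U+\beta(1-\beta)U^{-1-\beta}Q^3,\\
\operatorname{div}(U^{-\beta}Q\nabla U)&=U^{-\beta}Q(\Delta U+U_{ee})-\beta U^{-1-\beta}Q^3 .
\end{align*}
Consequently
\[
W\mathcal B_0-Q\,\Delta W=W\frac{|S(U)|^2}{Q}-(1+3\beta)U^{-\beta}Q\,\Delta U+2\beta\operatorname{div}(U^{-\beta}Q\nabla U).
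\]
The divergence vanishes a.e.\ on $\{Q=0\}$ and has integral zero. On $\Gamma_t$ we have $W\le1-(1-\beta)z_s/h$ by concavity. Since $U^{-\beta}\ge1$, we arrive at
\begin{equation}\label{step}
\begin{split}
\frac{P(K_t)-P(K_s)}h\ge{}&\frac{1-\beta}{h^2}\int_{\Gamma_t}z_s\,d\Ha^{n-1}+\frac{1+3\beta}{h^2}\int_{K_t}|\nabla z_s|\,dx\\
&+\frac1\kappa\int_{\{Q>0\}\setminus K_t}W\frac{|S(U)|^2}Q\,dx .
\end{split}
\end{equation}

\smallskip
\textbf{Passage to the limit.} Let $t>0$ be a time at which $c$ and $p$ are differentiable and \eqref{flux} holds, and let $h\downarrow0$. Outside $K_t$ the function $u_t-U$ is non-negative and harmonic, and its coefficient of $|x|^{2-n}$ at infinity tends to zero. By the Harnack inequality, $U\to u_t$ locally smoothly there.

Take a compact set $\Gamma'\subset\Gamma_t$ and the inner normal segments of a small length $\ell$ issuing from it. By \eqref{nondeg}, $z_s$ vanishes at their inner endpoints when $h$ is small. Hence $\int_{K_t}|\nabla z_s|\ge(1-O(\ell))\int_{\Gamma'}z_s$. Now \eqref{step}, \eqref{blow} and Fatou's lemma yield
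\begin{equation}\label{pprime}
-p'(t)\ge\frac{1+\beta}{n\omega\kappa}\int_{\Gamma_t}q^2\,d\Ha^{n-1}+\Rem(t).
\end{equation}
By \eqref{flux} and the Cauchy--Schwarz inequality the first term is at least $ac^2/p$.

It remains to bound this term by $ac^{1-\beta}$ from below. Outside $K_t$ the functions $q$ and $q^{b/a}$ are subharmonic, the second by the theorem of Stein and Weiss \cite{SW}. By \eqref{mass} the measure $\Delta q$ has finite mass there. Let $u^k$ and $\mu^k$ be the equilibrium potentials and measures of smooth compact neighbourhoods which decrease to $K_t$. By Green's formula,
\[
\int q\,d\mu^k=\frac1\kappa\int(1-u^k)\,d(\Delta q)
\]
is bounded in $k$. Outside the $k$-th neighbourhood, $q^{b/a}$ is at most the decaying harmonic function with the same boundary values. Comparing the coefficients of $|x|^{2-n}$ at infinity we get
\[
\frac1\omega\int q^{b/a}\,d\mu^k\ge\big((n-2)c\big)^{b/a}.
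\]
The measures $\mu^k$ converge weakly to $\mu_t$, which is concentrated on $\Gamma_t$, and $q$ is continuous up to $\Gamma_t$. As $b/a<1$, the function $q^{b/a}$ is uniformly integrable with respect to them. The last inequality thus holds also for $\mu_t$. Jensen's inequality now gives
\[
\int_{\Gamma_t}q^2\,d\Ha^{n-1}=\kappa\int q\,d\mu_t\ge\kappa\omega(n-2)c^{1-\beta},
\]
and we conclude by \eqref{pprime}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{key}}]
We may assume that $K$ is bounded and smooth with connected exterior, and that $V:=V(F)<V(K)$. Indeed, we can approximate $K$ in measure and in perimeter by bounded smooth sets and fill their holes, which does not increase the perimeter. We then replace $F$ by a slightly smaller subset, and use that $\Psi$ is continuous and decreasing in $p$. For such sets we prove the stronger estimate
\begin{equation}\label{strong}
D(F)-\Psi(p(K),V)\ge\frac1{C_n}\Big(\frac V{p(K)}\Big)^3\int_0^{V/(2c(0))}\Rem(t)\,dt ,
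\end{equation}
where $C_n$ depends only on $n$.

Let $N,r_0,R$ belong to $(p(K),V)$. We use $\sigma=V-V_t\in[0,V]$ as the variable. This change of variable is bi-Lipschitz, with $d\sigma=-c\,dt$, and from now on primes denote derivatives in $\sigma$. Put
\[
X=\log\frac{c}{Nr^{n-2}},\qquad Y=\log\frac p{Nr^{n-1}},\qquad k=\frac1{Nr^n}.
\]
Then $Y(V-)\le0$, and by \eqref{energy}
\begin{equation}\label{linear}
D(F)-\Psi\ge\int_0^V\frac\sigma c\,d\sigma-\Psi=\int_0^V\psi\,(e^{-X}-1)\,d\sigma\ge-\int_0^V\psi X\,d\sigma .
\end{equation}
From \eqref{system} and $e^x-1\ge x$ we obtain
\begin{equation}\label{XY}
X'\ge bk(X-2Y),\qquad Y'\ge ak(X-2Y)+\frac{\Rem}{cp}.
\end{equation}
If $N=1$ we also obtain
\begin{equation}\label{Y2}
Y'\ge ak(-\beta X-Y)+\frac\Rem{cp}.
\end{equation}
These inequalities hold in the sense of measures, because $c$ and $p$ are non-decreasing in $\sigma$.

We combine them with the weights
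\[
\xi=\Xi^+,\qquad G=\frac{Nr^n\zeta-b\xi}{a},\qquad\eta=\xi'+\zeta-\psi .
\]
By Lemma \ref{elementary} we have $\xi(V)=0$. Almost everywhere, $\eta=0$ where $\xi>0$, and $\eta=\zeta-\psi\in[0,\zeta]$ where $\xi=0$. If $N>1$, then $\eta$ vanishes identically. By \eqref{zeta},
\[
G'=2\zeta-\frac ba\,\eta\ge\zeta ,
\]
so $G$ is positive.

Give \eqref{Y2} the weight $\vartheta=b\eta/(a\zeta)\in[0,1]$, and the second inequality in \eqref{XY} the weight $1-\vartheta$. Since $k(b\xi+aG)=\zeta$ and $\xi\eta=0$, we find
\[
\xi X'+GY'\ge\zeta(X-2Y)-\eta\Big(X-\frac baY\Big)+\frac{G\Rem}{cp}=\psi X-\xi'X-G'Y+\frac{G\Rem}{cp}.
\]
In other words,
\[
(\xi X+GY)'\ge\psi X+\frac{G\Rem}{cp}.
\]
The function $\xi X+GY$ is $O(\sigma|\log\sigma|)$ near $0$, and its limit at $V$ is non-positive. Integrating and using \eqref{linear} we get
\[
D(F)-\Psi\ge\int_0^V\frac{G\Rem}{cp}\,d\sigma\ge\frac1{p(K)}\int_0^TG\,\Rem\,dt .
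\]
For $t\le V/(2c(0))$ we have $\sigma\ge V/2$. Then $G\ge\int_0^{V/2}\zeta\ge VR^2/C_n$, by scaling and because $r_0/R\in[0,\rho_n]$. Since $R\ge V/p(K)$, this proves \eqref{strong}.
\end{proof}

Uniqueness and non-existence both come from the remainder in \eqref{strong}.

\begin{lemma}\label{rigid}
Let $(K^j,F^j)$ be minimizers of \eqref{relaxed} whose masses are bounded away from zero, and suppose that
\[
D(F^j)-\Psi\big(p(K^j),V(F^j)\big)\to0 .
\]
Then the masses are bounded. If the sequence is constant, it consists of a shell.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants independent of $j$. Let $(K,F)$ be one of the minimizers and $m$ its mass. Comparison with distant balls gives $e(m)\le Cm$. If $|K\triangle K'|=\delta\le m/2$, we dilate the pair $(K',F\cap K')$ so that it has mass $m$, and find $P(K')+\NL(F)\ge(1-\delta/m)^{(n+2)/n}e(m)$. Hence
\[
P(K)\le P(K')+C|K\triangle K'| .
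\]
The $K^j$ are thus almost minimizers of the perimeter with uniform constants. By \cite[Chapter 21]{Ma} they have closed representatives with $\Ha^{n-1}(\partial K^j\setminus\partial^*K^j)=0$, which satisfy uniform density estimates for volume and perimeter. Such sets are precompact under local convergence in measure, the limits satisfy the same estimates, and the sets and their boundaries converge locally in the Hausdorff sense.

In particular $K^j$ is compact, and $\partial K^j$ is covered by at most $C|F^j|$ unit balls centered on it. The set $K^j$ is connected, for otherwise we could move two charged parts apart or delete an uncharged one. Its complement is connected as well, since filling a bounded component would lower the perimeter.

Let $A^j$ be a smooth superlevel set of a mollification of $\chi_{K^j}$, with its holes filled. We choose the mollification so fine that $A^j\triangle K^j$ lies within distance $1/j$ of $\partial K^j$, which is possible because the complement of $K^j$ is connected. We may also arrange that the left-hand side of \eqref{strong} tends to zero for $A^j$ and a subset of $F^j\cap A^j$ of nearly full measure. Denote by $u^j_t,\mu_t^j,c^j,\Rem^j$ the objects belonging to the flow of $A^j$.

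The covering and the subadditivity of capacity give $c^j(0)\le C|F^j|$. Since also $P(A^j)\le C|F^j|$, the estimate \eqref{strong} shows that $\int_0^{1/C}\Rem^j\,dt\to0$. Hence there are times $t_j\to0$ with $\Rem^j(t_j)\to0$. Set $u^j=u^j_{t_j}$.

By \eqref{energy} we have $D\ge V^2/(2c(0))$, and so $c^j(0)\ge|F^j|/C$. Using the covering again, we may translate the sets so that $0\in\partial K^j$ and $\mu^j_0(B_2)\ge1/C$. Testing $-\Delta u_0^j=\kappa\mu_0^j$ with a cut-off function gives
\begin{equation}\label{nontrivial}
\int_{B_3}(1-u^j)\,dx\ge\int_{B_3}(1-u_0^j)\,dx\ge\frac1C .
\end{equation}

Along a subsequence, $K^j$ converges locally to a closed set $K^\infty$, and $u^j$ converges in $L^1_{loc}$ to a superharmonic function $u$ with $0\le u\le1$. Outside $K^\infty$ the convergence is locally smooth and $u$ is harmonic. By \eqref{nondeg}, $u=1$ in the interior of $K^\infty$, and hence a.e.\ on $K^\infty$. The density estimate and the mean value inequality give
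\[
\sup_{B_\ell(x)}(1-u)\le(1-1/C)\sup_{B_{3\ell}(x)}(1-u)
\]
for $x\in K^\infty$ and small $\ell$. So $u$ takes the value one continuously on $K^\infty$. By \eqref{nontrivial} there is then a component $O$ of $\R^n\setminus K^\infty$ in which $u$ is not constant, and therefore positive.

By Fatou's lemma $S(u)=0$ in $O\cap\{\nabla u\ne0\}$. Together with $\Delta u=0$, this says that $w=u^{-2\beta}$ satisfies
\[
D^2w=\frac{|\nabla w|^2}{2w}\,I .
\]
A Hessian which is a multiple of the identity is locally constant, and the equation then forces $w=|x-x_0|^2/R^2$ for some $x_0$ and $R>0$. By analyticity this holds throughout $O$. Since $u\le1$ in $O$ and $u=1$ on $\partial O$, we conclude that $O=\R^n\setminus\overline B_R(x_0)$.

For large $j$ the connected set $K^j$ therefore misses $\partial B_{R+1}(x_0)$, while it contains the point $0\in\overline B_R(x_0)$. So $K^j\subset B_{R+1}(x_0)$. The argument applies to every subsequence, and thus the masses are bounded.

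If the sequence is constant, then $K^\infty$ is a translate of $K$. Its complement is connected, so $K$ is a ball. Either $F=K$, or by minimality and strict convexity $\chi_F$ is the density $f_T$ of the flow of this ball. In the latter case $z_T$ is radial and subharmonic, so $K_T$ is a concentric ball. In both cases $(K,F)$ is a shell.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, second part}]
Let $m\le M_n$. By \eqref{split}, any minimizer satisfies $D(F)=\Psi(p(K),V)$, and $p(K)$ is the minimum point of $h$. By Lemma \ref{rigid} it is a shell, which is determined by $p(K)$ and $m$. This completes (ii).

A pair which attains the minimum in (i) can be dilated so that $P(K)=2\NL(F)$. Its energy is then $e_n|F|$, so it solves \eqref{relaxed}. It also has $D=\Psi$, by the proof of the inequality in (i). Hence it is a shell, and its ratio is $\rho_n$ by Lemma \ref{elementary}.

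Finally, suppose that there are minimizers with masses $m\to\infty$. We have shown that $e(m)-\min h=O(1/m)$. By \eqref{split} they satisfy the hypothesis of Lemma \ref{rigid}, which contradicts $m\to\infty$. This completes (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The first statement is Theorem \ref{main} (ii) applied to pairs with $K=F$. For \eqref{deficit} we use Theorem \ref{key} and bound the convex function $\Psi(\cdot,1)$ from below by its tangent at $p=1$. By \eqref{slope} the slope of the tangent is $-\frac{n-2}{2a}$.

For the last statement only the first inequality needs a proof. Every shell satisfies $p^2\ge2a\int_0^Vr^{n-2}d\sigma$ and $D=\int_0^V\sigma r^{2-n}d\sigma$. The Cauchy--Schwarz inequality gives $p^2D\ge\frac89aV^3$. For the ball $p^2D=\frac n{n+2}V^3$. Therefore
\[
\Big(\frac{e_n}{\bar e_n}\Big)^3\ge\frac{8(n-1)(n+2)}{9n^2}>\frac89>0.96^3 .\qedhere
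\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani, L. Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations 59 (2020), Paper 6.

\bibitem{BC} M. Bonacini, R. Cristoferi, \emph{Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$}, SIAM J. Math. Anal. 46 (2014), 2310--2349.

\bibitem{Ca} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model}, arXiv:2608.11517.

\bibitem{DL} K. Deng, S. Luo, \emph{Classification of minimizers for the Riesz liquid drop model in dimension three}, arXiv:2612.22534.

\bibitem{DF} E. DiBenedetto, A. Friedman, \emph{Bubble growth in porous media}, Indiana Univ. Math. J. 35 (1986), 573--606.

\bibitem{EE} V. M. Entov, P. I. Etingof, \emph{Bubble contraction in Hele-Shaw cells}, Quart. J. Mech. Appl. Math. 44 (1991), 507--535.

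\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

\bibitem{FKN} R. L. Frank, R. Killip, P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model}, Lett. Math. Phys. 106 (2016), 1033--1036.

\bibitem{FN} R. L. Frank, P. T. Nam, \emph{Existence and nonexistence in the liquid drop model}, Calc. Var. Partial Differential Equations 60 (2021), Paper 223.

\bibitem{FJ} N. Fusco, V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014), 925--937.

\bibitem{Ga} G. Gamow, \emph{Mass defect curve and nuclear constitution}, Proc. Roy. Soc. London A 126 (1930), 632--644.

\bibitem{GZ} Z. Gao, C. Zhang, \emph{Classification of minimizers for the four-dimensional Newtonian liquid drop}, arXiv:2612.28794.

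\bibitem{Ju} V. Julin, \emph{Isoperimetric problem with a Coulomb repulsive term}, Indiana Univ. Math. J. 63 (2014), 77--89.

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{KM} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}, Comm. Pure Appl. Math. 67 (2014), 1974--1994.

\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MPR} D. Mazzoleni, A. Pratelli, B. Ruffini, \emph{Some remarks on nonexistence in the Gamow liquid drop model}, arXiv:2610.16306.

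\bibitem{SW} E. M. Stein, G. Weiss, \emph{On the theory of harmonic functions of several variables I}, Acta Math. 103 (1960), 25--62.

\end{thebibliography}

\end{document}
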